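\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MTP}{\textsc{Metric Triangle Packing}}
\newcommand{\MDG}{\textsc{Metric $k$-Grouping}}
\newcommand{\Regroup}{\textsc{Regroup}}
\newcommand{\SampleFill}{\textsc{SampleAndFill}}

\begin{document}

\title[Heavy triangles and diverse groups in metric spaces]
{Centering distances to find heavy triangles \\ and diverse groups in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Study teams and experimental batches are often meant to be as varied as
  possible. A standard model of this task asks for a partition of a finite
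  metric space into groups of size~$k$ that maximizes the sum of the
  distances inside the groups. For $k=3$ this is the maximum weight metric
  triangle packing problem. A $2/3$-approximation for it dates from the
  1990s, and later work raised the ratio to $0.66835-\varepsilon$. For
  large~$k$, the known ratios tend to~$1/2$. We give a deterministic
  $(13/16-\varepsilon)$-approximation for $k=3$. It is a local search on
  centered distances, with a potential that favors the heavier sides of each
  triangle. For every fixed~$k$, we give a randomized $0.716$-approximation.
  We also show, by a reduction from Unique Games, that no ratio above $3/4$
  is achievable for all fixed~$k$ unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\maketitle

\section{Introduction}

A teacher who splits a class into teams may want each team to mix different
backgrounds. A laboratory that splits its samples into batches may want each
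batch to span the whole range of samples. In both cases the groups have a
prescribed size, and items should be placed together when they are far apart.
This task is known as maximally diverse grouping, or
anticlustering~\cite{BaumannGHY}.

Let $V$ be a set of $n=mk$ points. A \emph{metric} on~$V$ is a nonnegative
symmetric function~$d$ that satisfies the triangle inequality and has
$d(v,v)=0$ for every~$v$. A \emph{$k$-grouping} is a partition of~$V$
into~$m$ sets of size~$k$. For a symmetric function~$f$ on pairs of points and
a set $S\subseteq V$, we write $f(S)$ for the sum of $f(u,v)$ over the
2-subsets $\{u,v\}$ of~$S$. For a $k$-grouping~$A$, we write $f(A)$ for the
sum of $f(S)$ over $S\in A$.

In the \MDG\ problem, we are given~$d$ and look for a $k$-grouping~$A$ that
maximizes~$d(A)$. We denote the maximum by~$\opt$. The group size $k\ge3$ is a
constant throughout. The case $k=3$ is called \MTP, and it is already
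NP-hard~\cite{KirkpatrickH}.

Algorithms based on matchings achieve the ratio $k/(2k-2)$ for even~$k$ and
$(k+1)/(2k)$ for odd~$k$; see Feo and Khellaf~\cite{FeoK} and Hassin,
Rubinstein, and Tamir~\cite{HassinRT}. These ratios equal $2/3$ for
$k\in\{3,4\}$ and decrease to~$1/2$. To our knowledge they have not been
improved for any $k\ge4$. For \MTP, Chen, Chen, Lin, Wang, and
Zhang~\cite{ChenCLWZ} were the first to pass~$2/3$, with a randomized
$(0.66768-\varepsilon)$-approximation. The best ratio so far is
$0.66835-\varepsilon$, due to Zhao and Xiao~\cite{ZhaoX}. The same authors
obtained~$9/11$ in the special case where all distances are~1
or~2~\cite{ZhaoXcycles}.

Triangle packing has also been studied without the triangle inequality.
Dedicated algorithms reach $0.523-\varepsilon$ for general
weights~\cite{ChenTW,HassinR} and~$3/5$ for weights~0 and~1~\cite{BarNoyPRV}.
The recent algorithm of Wang, Yu, and Yu for weighted 3-set
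packing~\cite{WangYY} yields $2/3-\varepsilon$. For large~$k$, set packing
algorithms give only $(4+o(1))/k$, which is the limit for that
problem~\cite{HajiaghayiM}.

Our main result is a deterministic $(13/16-\varepsilon)$-approximation for
\MTP, where $13/16=0.8125$. We also show that the ratio for \MDG\ need not
tend to~$1/2$. For every fixed~$k$ we obtain, in expectation, the ratio
$(3-e^{-2})/4-\varepsilon$, where $(3-e^{-2})/4>0.716$. Thus we improve the
known ratio for every $k\ge3$. In the other direction, we prove that this
constant cannot be raised above~$3/4$.

Both algorithms first subtract from each distance the average distances of its
two ends. This is the double centering used in multidimensional
scaling~\cite{Torgerson}. It changes the value of all groupings by the same
amount, that amount is at least~$\opt/2$, and afterwards a uniformly random
point adds nothing to a group on average.

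The algorithm for triangles is a non-oblivious local search~\cite{KhannaMSV},
that is, one guided by a potential other than the objective.
Berman~\cite{Berman} applied this method to weighted set packing, and
Fernandes and Lintzmayer~\cite{FernandesL} tuned the potential to instances in
which the pairs inside a triple can also be used. Our potential is likewise
tuned to the pair that survives when a triple is broken. The analysis uses
tree-like exchanges, as is usual for set packing~\cite{ArkinH,HurkensS}. A
single such exchange leaves pairs and single points behind. We perform many of
them at once, far from each other, and recombine what they leave at random.

Section~\ref{sec:center} introduces the centered distances.
Section~\ref{sec:local} describes the local search and shows that its plain
version has ratio $4/5-\varepsilon$. Section~\ref{sec:boost} changes the
potential and proves the main result. Section~\ref{sec:large} treats larger
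groups, and Section~\ref{sec:hard} contains the hardness proof.
Section~\ref{sec:remarks} lists what remains open.

\section{Centered distances}
\label{sec:center}

Let $\mu(v):=\frac1n\sum_{x\in V}d(v,x)$, and let $\mu(S):=\sum_{v\in S}\mu(v)$
for $S\subseteq V$. We may assume that~$d$ is not identically zero, and we
scale it so that $\mu(V)=n$. For $u,v\in V$, possibly equal, the
\emph{centered distance} is
\[
  w(u,v) \ := \ d(u,v)-\mu(u)-\mu(v)+1 .
\]
It can be negative. We write $w(S,x)$ for $\sum_{u\in S}w(u,x)$. Let
$B:=n(k-1)/2$ be the number of pairs that lie inside the groups of a
$k$-grouping.

\begin{proposition}\label{prop:center}
  Centered distances have the following properties:
  \begin{enumerate}
    \item[(i)] $w(V,u)=0$ for every $u\in V$;
    \item[(ii)] $w(u,v)\le1$ and $|w(u,v)|\le2\min\{\mu(u),\mu(v)\}$ for all $u,v\in V$;
    \item[(iii)] $d(A)=B+w(A)$ for every $k$-grouping~$A$;
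    \item[(iv)] $\opt\ge B$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Item (i) follows from the definitions and from $\mu(V)=n$.

  For (ii), average the inequalities
  $|d(u,x)-d(v,x)|\le d(u,v)\le d(u,x)+d(v,x)$ over~$x$. This gives
  $|\mu(u)-\mu(v)|\le d(u,v)\le\mu(u)+\mu(v)$, that is,
  $1-2\min\{\mu(u),\mu(v)\}\le w(u,v)\le1$. Also, $1\le2\mu(u)$ for every~$u$,
  as we see by averaging $d(x,y)\le d(x,u)+d(u,y)$ over~$x$ and~$y$.

  For (iii), each point lies in $k-1$ of the pairs, so
  $d(A)-w(A)=(k-1)\mu(V)-B=B$.

  For (iv), a uniformly random $k$-grouping joins each pair with probability
  $(k-1)/(n-1)$, and $d(V)=n^2/2$.
\end{proof}

\section{Local search for Metric Triangle Packing}
\label{sec:local}

In this section and the next, $k=3$ and hence $B=n$. A \emph{side} of a triple
is one of its 2-subsets. Fix coefficients $\beta=(\beta_1,\beta_2,\beta_3)$
with $\beta_1\ge\beta_2\ge\beta_3\ge0$ and $\beta_1+\beta_2+\beta_3\le15$. If
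the sides of a triple~$T$ have centered distances $a_1\ge a_2\ge a_3$, its
\emph{potential} is
\[
  \Phi(T) \ := \ \beta_1a_1+\beta_2a_2+\beta_3a_3 .
\]
By the rearrangement inequality, no other assignment of the coefficients to
the sides gives a larger sum. Averaging two assignments, we get, for every
pair~$K$ and point $s\notin K$,
\begin{equation}\label{eq:pair}
  \Phi(K\cup\{s\}) \ \ge \ \beta_1\,w(K)+\frac{\beta_2+\beta_3}{2}\,w(K,s).
\end{equation}
Proposition~\ref{prop:center}(ii) gives $|\Phi(T)|\le15\mu(T)$. It also shows
that the right side of~\eqref{eq:pair} has absolute value at most $15\mu(K)$
for every $s\in V$.

The potential $\Phi(A)$ of a 3-grouping~$A$ is the sum of the potentials of
its triples. A \emph{$t$-exchange} takes at most~$t$ triples of~$A$ and
partitions their points into triples in a new way. Algorithm~\ref{alg:regroup}
applies such exchanges while they raise the potential. The constants~$t$
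and~$n_0$ are fixed in Lemma~\ref{lem:exchange}.

\begin{algorithm}
  \begin{algorithmic}[1]
    \Require{a metric $d$ on $n=3m$ points, scaled so that $\mu(V)=n$}
    \Ensure{a 3-grouping}
    \If{$n\le n_0$} \Return an optimal 3-grouping, found by enumeration \EndIf
    \State let $A$ be any 3-grouping
    \While{some $t$-exchange increases $\Phi(A)$ by at least 1}
      \State apply it to $A$
    \EndWhile
    \State \Return $A$
  \end{algorithmic}
  \caption{\Regroup($d$, $\beta$)}
  \label{alg:regroup}
\end{algorithm}

Since $|\Phi(A)|\le15n$, there are at most $30n$ iterations. Each of them
examines $n^{O(t)}$ exchanges, so \Regroup\ runs in polynomial time.

For a 3-grouping~$A$, let $A(v)$ be the triple that contains the point~$v$. A
\emph{selection} for~$A$ chooses, for every $v\in V$, a side~$K_v$ of~$A(v)$
that contains~$v$. We denote by~$s_v$ the point of $A(v)\setminus K_v$, and we
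define the \emph{cross term} of the selection as
\[
  X \ := \ \frac1n\sum_{v\in V}\sum_{x\in V}w(K_v,s_x).
\]
The next lemma contains all that we need from local optimality.

\begin{lemma}\label{lem:exchange}
  There is an absolute constant~$C$ such that, for every
  $\varepsilon\in(0,1/4)$, there are~$t$ and~$n_0$ with the following
  property. Let $n>n_0$, let~$A$ be the output of \Regroup, and let~$A^*$ be
  any 3-grouping. Then every selection for~$A$ satisfies
  \[
    3\,\Phi(A^*)+\beta_1\sum_{v\in V}w(K_v)+\frac{\beta_2+\beta_3}{2}\,X
    \ \le \ 6\,\Phi(A)+C\varepsilon n .
  \]
\end{lemma}
\begin{proof}
  We first build a family of small steps, each of which breaks some triples
  of~$A$. We then assemble a random exchange from these steps and compute its
  expected gain. All constants hidden in $O(\cdot)$ are absolute. Let
  $\ell:=\lceil1/\varepsilon\rceil$ and $b:=3\ell\,2^{\ell+1}$.

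  Consider the bipartite multigraph with parts~$A$ and~$A^*$ in which each
  point~$v$ is an edge between $A(v)$ and $A^*(v)$. It is 3-regular. By
  K\H{o}nig's edge coloring theorem, we can color the points with three colors
  so that every triple of~$A$ and of~$A^*$ has one point of each color.

  For each color~$i$, define a digraph~$D_i$ on the node set~$A^*$. For every
  point~$v$ of color~$i$, with $K_v=\{v,v'\}$, it has an arc from $A^*(v)$ to
  $A^*(v')$, possibly a loop. We call it the arc of~$v$. Every node has
  out-degree one. It has in-degree at most two, because~$v'$ determines~$v$
  and does not have color~$i$.

  \begin{claim}\label{claim:cut}
    There is a set $F\subseteq V$ with
    $\sum_{v\in F}\mu(A(v))\le3\varepsilon n$ such that, once the arcs of the
    points in~$F$ are deleted, every weak component of every~$D_i$ has at
    most~$b/3$ nodes.
  \end{claim}
  \begin{proof}
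    Each weak component of~$D_i$ is a directed cycle with in-trees attached to
    it. Choose a residue modulo~$\ell$ at random, and delete each tree arc
    for which the distance from its tail to the cycle has that residue. In
    each cycle of length $\lambda\ge\ell$, delete $\lfloor\lambda/\ell\rfloor$
    arcs, starting at a random arc and advancing~$\ell$ arcs at a time. Every
    arc is deleted with probability at most~$\varepsilon$, and
    $\sum_{v\in V}\mu(A(v))=3n$. So some outcome satisfies the bound on~$F$.
    Each remaining component consists of fewer than~$2\ell$ in-trees of depth
    less than~$\ell$, each with fewer than~$2^\ell$ nodes.
  \end{proof}

  Delete these arcs. Each remaining component~$Q$ of each~$D_i$ defines a
  \emph{step} of color~$i$. The step \emph{removes} the triples of~$A$ that
  meet a triple of~$Q$, and it \emph{creates} the triples of~$Q$. From each
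  removed triple it \emph{leaves} the points that~$Q$ does not use.

  Let~$v$ be a point of color~$i$. We now name one step that \emph{offers} the
  pair~$K_v$ and one that offers the single point~$s_v$. There are three cases.
  \begin{enumerate}
    \item[(a)] The point~$v$ is not in~$F$, and $A^*(v)$ and $A^*(s_v)$ lie in
      different components of~$D_i$. Then exactly two steps of color~$i$
      remove~$A(v)$. One leaves~$s_v$ and the other leaves~$K_v$, and each
      offers what it leaves.
    \item[(b)] The point~$v$ is not in~$F$, and $A^*(v)$ and $A^*(s_v)$ lie in
      the same component. Then exactly one step of color~$i$ removes~$A(v)$,
      and it leaves nothing of it. We add an auxiliary step of color~$i$ that
      removes only~$A(v)$, creates nothing, and offers both~$K_v$ and~$s_v$.
    \item[(c)] The point~$v$ is in~$F$. Then between one and three steps of
      color~$i$ remove~$A(v)$, and we call \emph{waste} whatever they leave of
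      it. We add the same auxiliary step as in~(b).
  \end{enumerate}
  We thus have at most~$2n$ steps. Together they offer~$n$ pairs and~$n$
  singles, both indexed by~$V$, and they create each triple of~$A^*$ three
  times. If~$v$ has color~$i$, then the steps of color~$i$ remove~$A(v)$
  exactly twice when $v\notin F$, and at most four times when $v\in F$. A step
  removes at most~$b$ triples, and it offers at most~$b$ pairs and at most~$b$
  singles. Two steps \emph{conflict} if they remove a common triple. Each step
  conflicts with at most~$11b$ others.

  Let $N\ge1/\varepsilon$ be a large integer, and sample every step
  independently with probability $\theta:=N/n$. Let~$I$ and~$J$ be the numbers
  of pairs and of singles offered by the sampled steps. The sample is
  \emph{good} if it has at most~$3N$ steps, no two of them conflict, and
  $I,J\le(1+\varepsilon)N$.

  \begin{claim}\label{claim:good}
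    We can choose~$N$ and~$n_0$, depending only on~$\varepsilon$, so that the
    following holds for $n>n_0$. Conditioned on containing one given step, or
    two given steps that do not conflict, the sample is good with probability
    at least $1-\varepsilon$.
  \end{claim}
  \begin{proof}
    Under this conditioning, $I$ and~$J$ have mean at most $N+2b$ and variance
    at most~$bN$. The number of sampled steps has mean at most $2N+2$ and
    variance at most~$2N$. By Chebyshev's inequality, for large~$N$ the three
    bounds hold together with probability at least $1-\varepsilon/2$. A
    conflict has probability at most $22bn\theta^2+22b\theta=22b(N^2+N)/n$,
    which is at most $\varepsilon/2$ for large~$n$.
  \end{proof}

  We also take $n_0\ge\max\{N,12b^2/\varepsilon\}$, and we set $t:=3Nb$. If
  the sample is not good, we do nothing. If it is good, we carry out all
  sampled steps. We then choose uniformly at random a matching of size
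  $\min\{I,J\}$ between the offered pairs and the offered singles, and we join
  each matched pair with its single into a triple. The number of points still
  left is a multiple of three, and we split them into triples arbitrarily.
  This is a $t$-exchange.

  \begin{claim}\label{claim:match}
    Let $p_{vx}$ be the probability that the pair with index~$v$ is matched to
    the single with index~$x$. Then
    $\sum_x|p_{vx}-\theta/n|\le6\varepsilon\theta$ for every~$v$. Moreover,
    each pair and each single is sampled but unmatched with probability at
    most $3\varepsilon\theta$.
  \end{claim}
  \begin{proof}
    Fix~$v$. For all but $12b^2\le\varepsilon n$ indices~$x$, the steps that
    offer~$K_v$ and~$s_x$ are distinct and do not conflict. In a good sample
    that contains both steps, the two are matched with probability
    $1/\max\{I,J\}$. Hence, for these~$x$,
    \[
      p_{vx} \ \ge \ \frac{(1-\varepsilon)\,\theta^2}{(1+\varepsilon)N}
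             \ \ge \ (1-2\varepsilon)\,\frac{\theta}{n}.
    \]
    So the negative terms among the numbers $p_{vx}-\theta/n$ add up to at
    least $-3\varepsilon\theta$. Since $\sum_xp_{vx}\le\theta$, the positive
    terms add up to at most $3\varepsilon\theta$. This proves both statements
    for pairs. The argument for singles is symmetric.
  \end{proof}

  We now add up the expected change in potential. By Claim~\ref{claim:good},
  each step is carried out with probability between $(1-\varepsilon)\theta$
  and~$\theta$. Recall that $|\Phi(T)|\le15\mu(T)$ for every triple~$T$.
  \begin{itemize}
    \item The created triples of~$A^*$ contribute
      $3\theta\,\Phi(A^*)\pm O(\varepsilon\theta n)$.
    \item The removed triples contribute
      $-6\theta\,\Phi(A)\pm O(\varepsilon\theta n)$. The extra removals in
      case~(c) are covered by Claim~\ref{claim:cut}.
    \item By~\eqref{eq:pair}, the bound $15\mu(K)$ on its right side, and
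      Claim~\ref{claim:match}, the matched triples contribute at least
      $\theta\bigl(\beta_1\sum_vw(K_v)+\frac{\beta_2+\beta_3}{2}X\bigr)
      -O(\varepsilon\theta n)$.
    \item The other triples consist of waste and of unmatched points. By
      Claims~\ref{claim:cut} and~\ref{claim:match}, the expected sum of~$\mu$
      over these points is $O(\varepsilon\theta n)$. So they contribute
      $\pm O(\varepsilon\theta n)$.
  \end{itemize}
  As \Regroup\ has stopped, the total is less than
  $1\le\varepsilon N=\varepsilon\theta n$. Dividing by~$\theta$ proves the
  lemma.
\end{proof}

For $\beta=(1,1,1)$ we have $\Phi(A)=d(A)-n$, so \Regroup\ is the plain local
search. It already improves on the known ratios. In the theorems below, $t$
and~$n_0$ are those of Lemma~\ref{lem:exchange}, applied with~$\varepsilon$
divided by a suitable constant.

\begin{theorem}\label{thm:45}
  For every $\varepsilon>0$, \Regroup\ with $\beta=(1,1,1)$ is a
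  $(4/5-\varepsilon)$-approximation for \MTP.
\end{theorem}
\begin{proof}
  Let~$A^*$ be optimal. Order each triple of~$A$ cyclically, and let~$K_v$
  consist of~$v$ and its successor. Each side is selected once, and each point
  equals~$s_x$ for exactly one~$x$. So $X=0$ by
  Proposition~\ref{prop:center}(i), and Lemma~\ref{lem:exchange} gives
  $3w(A^*)\le5w(A)+\varepsilon n$. Because $w(A^*)\le n\le\opt$,
  \[
    d(A) \ \ge \ n+\tfrac35w(A^*)-\varepsilon n
         \ \ge \ \tfrac45\bigl(n+w(A^*)\bigr)-\varepsilon n
         \ \ge \ \bigl(\tfrac45-\varepsilon\bigr)\opt. \qedhere
  \]
\end{proof}

\section{Boosting \Regroup\ by ranking the sides}
\label{sec:boost}

The selection in Theorem~\ref{thm:45} keeps all sides of a triple equally
often. It is better to keep the heaviest side whenever possible, and to let
the potential anticipate this. The singles are then no longer spread uniformly
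over~$V$, so the cross term can be negative. The next lemma bounds this loss.

The \emph{slack} of a pair $\{u,v\}$ is $c(u,v):=1-w(u,v)$, which is
nonnegative. By Proposition~\ref{prop:center}(iii), every 3-grouping~$A^*$ has
$d(A^*)=2n-c(A^*)$. The lemma implies that the cross term can be very negative
only if the optimum has much slack.

\begin{lemma}\label{lem:cross}
  Let $g\colon V\to[-1,1]$ satisfy $\sum_vg_v=0$, and let~$A^*$ be a
  3-grouping. For $T\in A^*$, let $c_1^T\le c_2^T\le c_3^T$ be the slacks of
  its sides. Then
  \[
    \frac1n\sum_{u\in V}\sum_{x\in V}g_u\,g_x\,w(u,x)
    \ \le \ \sum_{T\in A^*}\frac{c_1^T+c_2^T+3c_3^T}{2}.
  \]
\end{lemma}
\begin{proof}
  As~$g$ sums to zero, we may replace~$w$ by~$d$ on the left side. Fix
  $T\in A^*$. For a side $e=\{u,v\}$ of~$T$ with opposite point~$z$, and for
  $x\in V$, let
  \[
    h_e:=\frac{g_u+g_v-g_z}{2}
    \qquad\text{and}\qquad
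    \sigma_x(e):=d(u,x)+d(v,x)-d(u,v).
  \]
  The triangle inequality gives $\sigma_x(e)\ge0$. The average of
  $\sigma_x(e)$ over~$x$ is $\mu(u)+\mu(v)-d(u,v)=c(e)$. The values~$h_e$ of
  the two sides that contain a point~$u$ add up to~$g_u$, and therefore
  \[
    \sum_{u\in T}g_u\,d(u,x) \ = \ \sum_eh_e\bigl(\sigma_x(e)+d(e)\bigr).
  \]
  Multiply by $g_x/n$ and sum over~$x$. The terms with~$d(e)$ vanish, and we
  obtain
  \[
    \frac1n\sum_{u\in T}\sum_{x\in V}g_u\,g_x\,d(u,x) \ \le \ \sum_e|h_e|\,c(e).
  \]
  The right side is convex in the three values of~$g$ on~$T$, so it is largest
  when they are all~$\pm1$. The numbers~$|h_e|$ are then
  $\frac12,\frac12,\frac12$ or, in some order, $\frac12,\frac12,\frac32$.
  Hence the right side is at most $(c_1^T+c_2^T+3c_3^T)/2$. It remains to sum
  over~$T$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
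  For every $\varepsilon>0$, \Regroup\ with $\beta=(6,5,4)$ is a
  $(13/16-\varepsilon)$-approximation for \MTP.
\end{theorem}
\begin{proof}
  Let~$A^*$ be optimal. Rank the sides of each triple of~$A$ by decreasing
  centered distance, breaking ties arbitrarily. Let~$K_v$ be the first side
  of~$A(v)$ in this ranking that contains~$v$.

  Consider a triple $T\in A$ with centered distances $a_1\ge a_2\ge a_3$. Its
  first side is selected twice and its second side once. The coefficients
  $(6,5,4)$ are chosen so that
  \[
    6\,\Phi(T)-6\sum_{v\in T}w(K_v)
    \ = \ 6(6a_1+5a_2+4a_3)-6(2a_1+a_2) \ = \ 24\,w(T).
  \]
  So Lemma~\ref{lem:exchange} gives
  \begin{equation}\label{eq:main}
    24\,w(A) \ \ge \ 3\,\Phi(A^*)+\tfrac92X-\varepsilon n .
  \end{equation}

  Let $1+g_u$ be the number of points~$x$ with $s_x=u$. On each triple of~$A$,
  the function~$g$ takes the values $1$, $0$, and~$-1$. The point~$u$ lies in
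  exactly $2-g_u$ of the pairs~$K_v$. By Proposition~\ref{prop:center}(i),
  \[
    X \ = \ \frac1n\sum_{u,x}(2-g_u)(1+g_x)\,w(u,x)
      \ = \ -\frac1n\sum_{u,x}g_u\,g_x\,w(u,x).
  \]
  For $T\in A^*$ we have $\Phi(T)=15-6c_1^T-5c_2^T-4c_3^T$. We substitute this
  in~\eqref{eq:main} and apply Lemma~\ref{lem:cross}:
  \begin{align*}
    24\,w(A)+\varepsilon n
    & \ \ge \ \sum_{T\in A^*}\Bigl(45-\tfrac{81}4c_1^T-\tfrac{69}4c_2^T-\tfrac{75}4c_3^T\Bigr)\\
    & \ \ge \ 15n-\tfrac{75}4\,c(A^*),
  \end{align*}
  where the second inequality uses $c_1^T\le c_2^T$. Finally, since
  $c(A^*)\ge0$ and $n\le\opt$,
  \[
    d(A) \ = \ n+w(A) \ \ge \ \tfrac{13}8n-\tfrac{25}{32}\,c(A^*)-\varepsilon n
    \ \ge \ \tfrac{13}{16}\bigl(2n-c(A^*)\bigr)-\varepsilon n
    \ \ge \ \bigl(\tfrac{13}{16}-\varepsilon\bigr)\opt. \qedhere
  \]
\end{proof}

Neither analysis can be improved, however large the exchanges are.

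\begin{proposition}\label{prop:tight}
  For all~$t$ and~$n_0$, there is an instance on which \Regroup\ with
  $\beta=(1,1,1)$ may return value $\frac45\opt$, and one on which \Regroup\
  with $\beta=(6,5,4)$ may return value $\frac{13}{16}\opt$.
\end{proposition}
\begin{proof}
  Let $\tau:=3/5$ in the first case and $\tau:=5/8$ in the second. Take a
  3-regular bipartite graph~$H$ with more than~$n_0$ edges and girth more
  than~$2t$. Its edges are the points. The vertices of one part give the
  triples of~$A$, and those of the other part give the triples of~$A^*$. Let
  the distance be~2 on the sides of~$A^*$, $1+\tau$ on the sides of~$A$, and~1
  on all other pairs. This is a metric, and $d(A)/\opt=(1+\tau)/2$.

  We show that no $t$-exchange increases~$\Phi(A)$. As~$\mu$ is constant, we
  may compute~$\Phi$ from $d-1$ instead of~$w$. Let
  $\gamma:=\tau(\beta_2+\beta_3)$, so that a triple of~$A$ has potential
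  $\tau\beta_1+\gamma$. Consider an exchange that replaces $r\le t$ triples
  by~$r$ triples not in~$A$. Say that a new triple has type~$j$ if its largest
  intersection with a triple of~$A^*$ has $j+1$ points. For $j=0,1,2$, its
  potential is at most $\tau\beta_1$, $\beta_1+\tau\beta_2$, and
  $\beta_1+\beta_2+\beta_3$, respectively. In both cases of the statement, each
  of these is at most $\tau\beta_1+j\gamma$.

  Choose one largest intersection in each new triple. Their points form a
  subgraph of~$H$ with at most~$2r$ vertices, which is a forest by the girth
  condition. So there are at most~$2r$ such points, and the types add up to at
  most~$r$. The new potential is thus at most $r(\tau\beta_1+\gamma)$, which is
  the old one.
\end{proof}

\section{Groups of any fixed size}
\label{sec:large}

For general~$k$ we use the following linear program. It has one variable for
each $k$-subset~$S$ of~$V$, so it can be solved in polynomial time.
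\begin{equation}\label{eq:lp}
  \text{Maximize } \sum_Sw(S)\,x_S
  \quad\text{subject to}\quad
  \sum_{S\ni v}x_S=1 \text{ for all } v\in V, \qquad x\ge0 .
\end{equation}
Every feasible~$x$ has $\sum_Sx_S=m$. Algorithm~\ref{alg:sample} samples sets
according to~$x$ and gives each point to the first set that contains it, as in
the rounding of Kleinberg and Tardos~\cite{KleinbergT}. It stops after~$m$
samples and fills the free places at random.

\begin{algorithm}
  \begin{algorithmic}[1]
    \Require{a metric $d$ on $n=mk$ points, scaled so that $\mu(V)=n$}
    \Ensure{a $k$-grouping}
    \State let $x$ be an optimal solution of~\eqref{eq:lp}, and let $Z\gets V$
    \For{$i=1,\dots,m$}
      \State sample $S_i$ independently, with $\Pr[S_i=S]=x_S/m$
      \State $P_i\gets S_i\cap Z$ and $Z\gets Z\setminus S_i$
    \EndFor
    \State distribute $Z$ uniformly at random, giving $k-|P_i|$ points to each $P_i$\label{line:fill}
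    \State \Return the resulting groups
  \end{algorithmic}
  \caption{\SampleFill($d$, $k$)}
  \label{alg:sample}
\end{algorithm}

Below, $Z$ denotes the set that is distributed in Line~\ref{line:fill}. Every
point is equally likely to lie in~$Z$. For this reason, that line has almost
no effect on the centered value.

\begin{lemma}\label{lem:fill}
  Let $m\ge16$. Let~$Y$ be the sum of $w(u,v)$ over the pairs that lie in a
  group of the output and have a point in~$Z$. Then $\E Y\ge-288B/\sqrt m$.
\end{lemma}
\begin{proof}
  Let $M(u)$ be the average of $w(u,z)$ over $z\in Z\setminus\{u\}$, or zero if
  this set is empty. Condition on $S_1,\dots,S_m$. All points of
  $Z\setminus\{u\}$ are equally likely to join the group of~$u$, and at most
  $k-1$ of them do. Hence $\E Y\ge-(k-1)\sum_u\E|M(u)|$.

  Each point lies in~$Z$ with probability $(1-1/m)^m\ge1/4$. So $\E|Z|\ge n/4$
  and, by Proposition~\ref{prop:center}(i), $\E\,w(Z,u)=0$. Changing one
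  sample changes~$|Z|$ by at most~$k$. By Proposition~\ref{prop:center}(ii), it
  changes $w(Z,u)$ by at most $4k\mu(u)$. By the Efron--Stein inequality, a
  function of~$m$ independent variables that changes by at most~$a$ with each
  variable has variance at most $ma^2/2$. It follows that
  \[
    \Pr\bigl[\,|Z|<n/8\,\bigr]\le\frac{32}m
    \qquad\text{and}\qquad
    \E|w(Z,u)|\le3k\sqrt m\,\mu(u).
  \]
  We always have $|M(u)|\le2\mu(u)$. If $|Z|\ge n/8$, we also have
  $|M(u)|\le\frac{16}n\bigl(|w(Z,u)|+2\mu(u)\bigr)$. Therefore
  \[
    \E|M(u)| \ \le \ \Bigl(\frac{64}m+\frac{48}{\sqrt m}+\frac{32}n\Bigr)\mu(u)
    \ \le \ \frac{144}{\sqrt m}\,\mu(u).
  \]
  The lemma follows because $(k-1)\mu(V)=2B$.
\end{proof}

\begin{theorem}\label{thm:large}
  Let $\rho:=(3-e^{-2})/4$. For all fixed $k\ge3$ and $\varepsilon>0$, there is
  a randomized polynomial-time algorithm for \MDG\ whose expected value is at
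  least $(\rho-\varepsilon)\opt$.
\end{theorem}
\begin{proof}
  We may assume $\varepsilon<1$. If $m<(288/\varepsilon)^2$, we solve the
  instance by enumeration. Otherwise, let~$A$ be the output of \SampleFill.

  For distinct~$u$ and~$v$, let $y_{uv}\in[0,1]$ be the sum of~$x_S$ over the
  sets that contain both. Summing over all pairs, we have $\sum y_{uv}=B$ and
  $\sum y_{uv}\,w(u,v)\ge\opt-B$, the latter because every $k$-grouping is
  feasible for~\eqref{eq:lp}. A sample contains both~$u$ and~$v$ with
  probability $y_{uv}/m$, and it contains neither with probability
  $1-(2-y_{uv})/m$. So~$u$ and~$v$ lie in a common set~$P_i$ with probability
  $y_{uv}f_{uv}$, where
  \[
    f_{uv} \ := \ \frac1m\sum_{i=0}^{m-1}\Bigl(1-\frac{2-y_{uv}}m\Bigr)^i .
  \]
  This is increasing in~$y_{uv}$. Its values at~0 and~1 give, for $m\ge3$,
  \[
    2\rho-1 \ = \ \frac{1-e^{-2}}2 \ \le \ \frac{1-(1-2/m)^m}2
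    \ \le \ f_{uv} \ \le \ 1-(1-1/m)^m \ \le \ \frac{19}{27} \ < \ \rho .
  \]
  Since $w(u,v)\le1$, we get $(\rho-f_{uv})\,w(u,v)\le\rho-f_{uv}\le1-\rho$.
  In other words, $1+f_{uv}\,w(u,v)\ge\rho\,(1+w(u,v))$, whatever the sign
  of~$w(u,v)$. By Proposition~\ref{prop:center}(iii),
  \[
    \E\,d(A)-\E Y \ = \ \sum y_{uv}\bigl(1+f_{uv}\,w(u,v)\bigr)
    \ \ge \ \rho\sum y_{uv}\bigl(1+w(u,v)\bigr) \ \ge \ \rho\,\opt .
  \]
  Lemma~\ref{lem:fill} and Proposition~\ref{prop:center}(iv) give
  $\E Y\ge-\varepsilon\,\opt$.
\end{proof}

\section{A limit for large groups}
\label{sec:hard}

A \emph{unique game} consists of a bipartite multigraph with parts~$L$ and~$R$
and edge set~$E$, a label set $[q]$, and a bijection~$\pi_e$ of~$[q]$ for each
edge~$e$. A labeling~$\lambda$ of the vertices \emph{satisfies} an edge $e=ur$,
with $u\in L$ and $r\in R$, if $\pi_e(\lambda(u))=\lambda(r)$. The \emph{value}
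of the game is the largest fraction of the edges that a labeling satisfies.

Khot~\cite{Khot} conjectured that, for every $\eta>0$, there is a~$q$ for which
it is NP-hard to distinguish value at least $1-\eta$ from value at most~$\eta$.
A proof appears in a recent preprint~\cite{OpenAI}. This section depends on
that statement, and the earlier sections do not. We need it in the following
form, which is derived by a known argument in Appendix~\ref{app:degree}.

\begin{lemma}\label{lem:ug}
  For every $\eta>0$ there are $q\ge2$ and~$D$, and arbitrarily large
  constants~$\Delta$, for which the problem above is NP-hard on games in which
  all degrees in~$L$ equal~$D$ and all degrees in~$R$ equal~$\Delta$.
\end{lemma}

Our reduction uses the gadget that Feige~\cite{Feige} introduced for maximum
coverage.

\begin{theorem}\label{thm:hard}
  For every $\alpha>3/4$ there is a~$k$ such that it is NP-hard to approximate
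  \MDG\ within~$\alpha$, even if all distances are~1 or~2.
\end{theorem}
\begin{proof}
  Fix a small $\varepsilon>0$. Take a game from Lemma~\ref{lem:ug} with
  $\eta:=\varepsilon^3/4$ and $\Delta\ge Dq^4/\varepsilon^3$. The points are
  the pairs $(r,\varphi)$, where $r\in R$ and~$\varphi$ is a map from~$[q]$ to
  the set of edges at~$r$. Let $m:=|L|$ and $k:=D\Delta^{q-1}$. Then
  $n=|R|\Delta^q=mk$ and $k\ge1/\varepsilon$.

  For an edge $e=ur$ and a label~$b$, the \emph{block} $V(e,b)$ consists of the
  $k/D$ points $(r,\varphi)$ with $\varphi(b)=e$. For $u\in L$ and a label~$a$,
  the \emph{clique} $S(u,a)$ is the union of the blocks $V(e,\pi_e(a))$ over
  the edges~$e$ at~$u$. Two distinct points are \emph{far}, at distance~2, if
  they lie in a common clique. Otherwise they are at distance~1. The value of a
  $k$-grouping is $m\binom k2$ plus the number of far pairs inside its groups.

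  A clique has at most~$k$ points, and a point lies in at most~$q$ cliques.
  Each block belongs to one clique, and two blocks share at most $\Delta^{q-2}$
  points. So two cliques share at most $Dk/\Delta$ points.

  Suppose first that a labeling~$\lambda$ satisfies a fraction $1-\eta$ of the
  edges. The blocks $V(e,\lambda(r))$, for $e=ur\in E$, partition the points.
  For each $u\in L$, the blocks of the edges at~$u$ form a group of size~$k$,
  and those of the satisfied edges lie in $S(u,\lambda(u))$. By convexity, the
  groups contain at least $\frac m2\bigl((1-\eta)^2k^2-k\bigr)$ far pairs. Thus
  \begin{equation}\label{eq:yes}
    \opt \ \ge \ (2-4\varepsilon)\,mk^2/2 .
  \end{equation}
  From now on, suppose that the game has value at most~$\eta$.

  \begin{claim}\label{claim:cover}
    Any $j\le m/\varepsilon$ cliques cover at most
    $(1-e^{-j/m}+\varepsilon)\,n$ points.
  \end{claim}
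  \begin{proof}
    Let $p_{rb}$ be the fraction of the edges~$e$ at~$r$ for which $V(e,b)$ is
    a block of a chosen clique, and let $p_r:=\max_bp_{rb}$. The average of
    $\sum_bp_{rb}$ over $r\in R$ is $j/m$.

    Let $\Lambda_u$ be the set of labels~$a$ such that $S(u,a)$ is chosen. Give
    each $r\in R$ a label~$b$ with $p_{rb}=p_r$. The average of~$p_r$ is then
    the fraction of the edges $ur$ that some label in~$\Lambda_u$ would
    satisfy. At most a fraction $\varepsilon/2$ of all edges have
    $|\Lambda_u|>2/\varepsilon^2$. Labeling each~$u$ with a random element
    of~$\Lambda_u$, if there is one, shows that the average of~$p_r$ is at most
    $\varepsilon/2+2\eta/\varepsilon^2=\varepsilon$.

    The fraction of uncovered points $(r,\varphi)$ for a fixed~$r$ is
    $U_r:=\prod_b(1-p_{rb})$. For $0\le p\le p_r<1$ we have
    $e^{-p}\le(1-p)^{1-p_r}$. By the weighted arithmetic-geometric mean
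    inequality,
    \[
      e^{-\sum_bp_{rb}} \ \le \ U_r^{\,1-p_r} \ \le \ U_r+p_r .
    \]
    The outer inequality is trivial if $p_r=1$. By convexity, the average
    of~$U_r$ is at least $e^{-j/m}-\varepsilon$.
  \end{proof}

  Consider any $k$-grouping. Its groups contain at most
  $\frac12\sum_{G,S}|G\cap S|^2$ far pairs, where~$G$ runs over the groups
  and~$S$ over the cliques. Call $G\cap S$ \emph{large} if it has at least
  $\varepsilon k/q$ points. For each group, $\sum_S|G\cap S|\le qk$. So the
  intersections that are not large add at most $\varepsilon mk^2$ to the sum.
  Also, each group has at most $q^2/\varepsilon$ large intersections, and their
  pairwise overlaps have total size at most
  $(q^2/\varepsilon)^2Dk/\Delta\le\varepsilon k$.

  Let $s_1k\ge s_2k\ge\cdots$ be the sizes of all large intersections, followed
  by zeros. By the bound on the overlaps, the first~$j$ of them cover at least
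  $k\sum_{i\le j}s_i-\varepsilon n$ points. Let
  $z_i:=\int_{i-1}^ie^{-\xi/m}\,d\xi$. Then, for every~$j$,
  \[
    \sum_{i\le j}s_i \ \le \ m(1-e^{-j/m})+2\varepsilon m
    \ = \ \sum_{i\le j}z_i+2\varepsilon m .
  \]
  For $j\le m/\varepsilon$ this follows from Claim~\ref{claim:cover}. For
  larger~$j$ it holds because there are only~$n$ points and
  $e^{-1/\varepsilon}\le\varepsilon$. Multiply by $s_j-s_{j+1}\ge0$ and sum
  over~$j$. As $s_1\le1$, we get
  \[
    \sum_is_i^2 \ \le \ \sum_is_iz_i+2\varepsilon m
    \ \le \ \frac12\sum_is_i^2+\frac12\sum_iz_i^2+2\varepsilon m .
  \]
  By the Cauchy--Schwarz inequality,
  $\sum_iz_i^2\le\int_0^\infty e^{-2\xi/m}\,d\xi=m/2$. Hence
  $\sum_is_i^2\le(1/2+4\varepsilon)m$, and
  \begin{equation}\label{eq:no}
    \opt \ \le \ (3/2+5\varepsilon)\,mk^2/2 .
  \end{equation}
  For small~$\varepsilon$, the ratio of the bounds~\eqref{eq:no}
  and~\eqref{eq:yes} is less than~$\alpha$.
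\end{proof}

\section{Final remarks}
\label{sec:remarks}

We have not determined the best possible ratio for \MTP. By
Proposition~\ref{prop:tight}, larger exchanges alone will not pass $13/16$. In
that example the sides of the optimal triples are longer than those of the
local optimum, so a potential that grows faster than linearly might escape it.
Our proof that the cross term is harmless, however, relies on the linear
bound~\eqref{eq:pair}.

Theorems~\ref{thm:large} and~\ref{thm:hard} leave a gap between $0.716$ and
$0.75$ for large fixed~$k$. The loss of $e^{-2}/4$ comes from stopping
\SampleFill\ after~$m$ samples. To continue, one would have to place several
sets~$P_i$ in one group, and we do not know how to control their sizes well
enough.

Finally, the degree of our running times depends on~$\varepsilon$ or on~$k$. It
would be useful to know what ratio \Regroup\ guarantees for small~$t$.

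\appendix

\section{Proof of Lemma~\ref{lem:ug}}
\label{app:degree}

We use the degree reduction of Moshkovitz and Raz~\cite{MoshkovitzR}; see
also~\cite{DinurH}. We include the argument to show that it keeps the
constraints bijective and preserves completeness. It relies on a standard fact
about expanders. For every $\kappa>0$ there is a~$g$ such that, for every
number of vertices, one can build in polynomial time a $g$-regular multigraph
whose normalized adjacency matrix has norm at most~$\kappa$ on the vectors with
sum zero.

Take a game of value~$\nu$ without isolated vertices. For each $r\in R$, place
such an expander on the set of edges at~$r$. Replace~$r$ by one copy~$r_e$ for
each edge~$e$ at~$r$. For each of the~$g$ expander neighbors $e'=ur$ of~$e$,
join~$u$ to~$r_e$ with the constraint~$\pi_{e'}$. Every edge now appears~$g$
times, and every copy has degree~$g$. The value does not decrease, because the
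copies of~$r$ can all take the label of~$r$.

For an upper bound, fix a labeling of~$L$ and a vertex $r\in R$. Each edge
at~$r$ is satisfied by exactly one label of~$r$. Let~$p_b$ be the fraction of
the edges at~$r$ that need the label~$b$, and let $p_b(e)$ be that fraction
among the expander neighbors of~$e$. By the norm bound, the average of
$p_b(e)^2$ over~$e$ is at most $p_b^2+\kappa^2p_b$. Summing over~$b$, we see
that the average of $\max_bp_b(e)$ is at most $(\max_bp_b+\kappa^2)^{1/2}$. By
concavity, the new game has value at most $(\nu+\kappa^2)^{1/2}$.

Now repeat the construction with the roles of~$L$ and~$R$ exchanged. All
degrees in~$L$ become $D:=g$, and all degrees in~$R$ become~$g^2$. The value
lies between~$\nu$ and $\bigl((\nu+\kappa^2)^{1/2}+\kappa^2\bigr)^{1/2}$. So we
obtain the gap between $1-\eta$ and~$\eta$ if~$\kappa$ and the gap parameter of
the original game are small enough.

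Finally, replace each vertex of~$L$ by~$h$ copies, each with all its edges.
This changes neither the value nor~$D$, and it gives $\Delta=hg^2$ for any
positive integer~$h$. \qed

\end{document}
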